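\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\cP}{\mathcal P}
\newcommand{\cU}{\mathcal U}
\newcommand{\ad}{\mathrm{ad}}

\begin{document}

\title[Mixed Dimensions and Mixed Signature]{Scissors Congruence with Mixed Dimensions and Mixed Signature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Goodwillie showed that the Grothendieck ring of Euclidean polytopes, with lower-dimensional pieces taken into account, is a polynomial ring over the classical scissors congruence ring. We extend this to nondegenerate quadratic forms of every signature, allowing polytopes with degenerate faces. The Euclidean proof uses an equivariant splitting of McMullen's polytope group, and we show that such a splitting exists exactly in the definite and Lorentzian cases. For symplectic forms the theorem is false.
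\end{abstract}

\maketitle
\tableofcontents

\parskip=4pt
\parindent=0cm

\section*{Introduction}

Let $V$ be a finite-dimensional real vector space and $G$ a group of linear automorphisms of $V$. Write $\cP_k(V)$ for the group of functions $V\to\Z$ generated by the characteristic functions of convex polytopes of dimension at most $k$, and $E_{\le k}(V,G)$ for its coinvariants under the affine group $V\rtimes G$. There is a sequence of maps
\begin{equation}\label{tower}
E_{\le 0}(V,G)\to E_{\le 1}(V,G)\to\dots\to E_{\le \dim V}(V,G)=E(V,G).
\end{equation}
Their injectivity means that if a relation between $k$-dimensional polytopes can be proved by cutting and pasting, then it can be proved without using pieces of higher dimension.

McMullen \cite{McM1} showed that the maps are split injective when $G$ is trivial, and Goodwillie \cite{Go} did so for the orthogonal group of a Euclidean space. Goodwillie's result is multiplicative: the groups $E(\R^m,O_m)$ form a ring, which is a polynomial ring over the classical scissors congruence ring, the variable being the class of a point in a line.

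Our main result removes the assumption that the inner product is definite. Let $\R^{m,n}$ carry a quadratic form of signature $(m,n)$, and put $E_{m,n}=E(\R^{m,n},O_{m,n})$. Let $\hat E_{m,n}$ be the scissors congruence group, that is, the quotient of $E_{m,n}$ by the classes of polytopes of positive codimension. Orthogonal product makes bigraded rings $E$ and $\hat E$ out of these groups. We prove (Theorem \ref{ring}) that there is an isomorphism of bigraded rings
$$
E\cong \hat E[x,y],
$$
where $x$ and $y$ correspond to a point in $\R^{1,0}$ and a point in $\R^{0,1}$. In particular
$$
E_{m,n}\cong\bigoplus_{a\le m,\ b\le n}\hat E_{a,b}.
$$
The part in bidegrees $(m,0)$ is Goodwillie's theorem. The maps (\ref{tower}) are split injective for $O_{m,n}$, and also for any subgroup that contains its identity component (Theorem \ref{groups}).

The Euclidean proof gives each face of a polytope a weight, its exterior angle. This splits the dimension filtration of the translational group $\Pi(V)=E(V,1)$ equivariantly, and one then passes to coinvariants. That route is not open in general. We show (Theorem \ref{sharp}) that $\Pi(\R^{m,n})$ has an $O_{m,n}$-equivariant splitting if and only if $\min(m,n)\le 1$.

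The difficulty comes from faces on which the form is degenerate. Call a convex polytope \emph{admissible} if it has none. Admissible polytopes do have invariant exterior angles, which are complex numbers given by Fresnel integrals. The central step of the paper (Theorem \ref{compare}) is that the group generated by admissible polytopes has the same homology under the isometry group as the group generated by all polytopes. Thus every invariant homomorphism on the smaller group extends uniquely to the larger one. This gives the splitting, and it also gives intrinsic volumes and Dehn invariants for arbitrary polytopes in every signature.

One might hope that no hypothesis on $G$ is needed at all. This is false. If $V$ is a symplectic space of dimension at least four, then $E_{\le 2}(V,Sp(V))\to E(V,Sp(V))$ is not injective; the symplectic area of polygons does not extend to an invariant valuation (Theorem \ref{symp}). We do not determine all the groups for which (\ref{tower}) is injective, and we do not settle the questions of \cite{Go} about torsion in the ring of polytope germs.

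Several ingredients have precedents. Simplices with nondegenerate faces are the generators in the algebraic scissors congruence groups of Goncharov \cite{Gon}, and complexes of nondegenerate subspaces are used by Cathelineau \cite{Ca}. The analytic continuation of conical volume is studied by Aomoto \cite{Ao}, and Sorkin \cite{So} treats plane Lorentzian angles with lightlike sides. Our use of a dilatation to kill homology follows the method of Dupont and Sah, who showed that ideal vertices do not change hyperbolic scissors congruence groups \cite{DS}, \cite{Du}.

The sections are arranged as follows.

\S 1 fixes notation, recalls McMullen's construction, and explains why it does not apply directly.

\S 2 describes the group of admissible polytopes by means of flags of affine subspaces, and \S 3 uses this description to prove the comparison theorem.

\S 4 constructs the complex conical volume. In \S 5 we combine it with the comparison theorem to split the groups and then the ring.

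\S 6 concerns other groups of motions: subgroups of the Lorentz group, a copy of $SL_2(\R)$, and the symplectic group.

\section{Polytopes and outer cones}

All groups are regarded as discrete when we take their homology. Unless something else is said, $V$ has a nondegenerate symmetric bilinear form $\langle-,-\rangle$. Its orthogonal group is $O(V)$, with identity component $O(V)^0$. Convex polytopes and their faces are nonempty.

\subsection{The dimension filtration}

Write $(P)$ for the characteristic function of $P$, and $\cP(V)$ for $\cP_{\dim V}(V)$. A \emph{valuation} is a homomorphism out of $\cP(V)$. The Euler characteristic $\chi$ is the valuation taking every convex polytope to $1$.

A \emph{flat} is a nonempty affine subspace. For a flat $A$ of dimension $k$ put $\hat\cP(A)=\cP_k(A)/\cP_{k-1}(A)$. An element of $\cP(V)$ lies in $\cP_k(V)$ exactly when its support has dimension at most $k$, so
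\begin{equation}\label{gr}
\cP_k(V)/\cP_{k-1}(V)=\bigoplus_{\dim A=k}\hat\cP(A).
\end{equation}
For a vector subspace $W$, let $\hat\Pi(W)$ be the coinvariants of $\hat\cP(W)$ under translations. If $F$ is a convex polytope, let $W_F$ be the vector space parallel to its affine span, and let $\{F\}\in\hat\Pi(W_F)$ be its class. Taking coinvariants in (\ref{gr}) gives an exact sequence
\begin{equation}\label{exact}
E_{\le k-1}(V,G)\to E_{\le k}(V,G)\to Q_k\to 0,\qquad Q_k=\Big(\bigoplus_{\dim W=k}\hat\Pi(W)\Big)_G .
\end{equation}

We have $\hat\Pi(0)=\Z$. By a theorem of Jessen--Thorup \cite{JT} and Sah \cite{Sah}, for $W\neq 0$ the group $\hat\Pi(W)$ is a real vector space, naturally with respect to linear isomorphisms. For $W,W'\ne 0$ the product $\hat\Pi(W)\times\hat\Pi(W')\to\hat\Pi(W\times W')$ is $\R$-bilinear.

\begin{defin}
A homomorphism $E(V,G)\to\bigoplus_j Q_j$ is \emph{triangular} if, for each $k$, the composed map out of $E_{\le k}(V,G)$ lands in $\bigoplus_{j\le k}Q_j$ and has the map in (\ref{exact}) as its $Q_k$-component.
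\end{defin}

\begin{lemma}\label{triangular}
A triangular map induces isomorphisms $E_{\le k}(V,G)\cong\bigoplus_{j\le k}Q_j$ for all $k$. In particular, if one exists then the maps \textup{(\ref{tower})} are split injective.
\end{lemma}
\begin{proof}
If the statement holds for $k-1$, then the first map of (\ref{exact}) is injective. The statement for $k$ follows by the five lemma.
\end{proof}

The definition and the lemma apply equally well after tensoring all groups with $\Z[i]$.

\subsection{Outer cones}

Cones are closed and polyhedral, with apex at the origin, and they may contain lines. For a vector space $N$, let $\hat\Sigma(N)$ be the group generated by characteristic functions of convex cones in $N$, modulo those of positive codimension.

The \emph{outer cone} $N(F,P)$ of a face $F$ of a convex polytope $P$ is the set of $\xi\in V$ such that $\langle\xi,-\rangle$ takes its maximum over $P$ at every point of $F$. It is a full-dimensional convex cone in $W_F^\perp$. Its faces are the cones $N(F',P)$ with $F'\supset F$, and $N(P,P)=W_P^\perp$. The following is implicit in \cite{McM1}.

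\begin{lemma}\label{Delta}
The formula $\Delta(P)=\sum_F\{F\}\otimes N(F,P)$ defines a translation-invariant, $O(V)$-equivariant homomorphism
$$
\Delta:\cP(V)\to\bigoplus_{W\subset V}\hat\Pi(W)\otimes_\Z\hat\Sigma(W^\perp).
$$
Its component at $W=0$ is $\chi\otimes V$.
\end{lemma}
\begin{proof}
Let $P^\xi$ be the face of $P$ on which $\langle\xi,-\rangle$ is maximal. If $P$, $P'$ and $P\cup P'$ are convex, then
$$
((P\cup P')^\xi)+((P\cap P')^\xi)=(P^\xi)+(P'^\xi).
$$
A function of convex polytopes with this additivity property extends to a valuation \cite{McM1}, so $(P)\mapsto(P^\xi)$ is an endomorphism of $\cP(V)$.

An element of $\hat\Pi(W)\otimes\hat\Sigma(W^\perp)$ is determined by its values in $\hat\Pi(W)$ at the points $\xi\in W^\perp$ outside any finite set of hyperplanes. For generic $\xi$ the face $P^\xi$ lies in a translate of $W$, and the value of $\Delta(P)$ is its class in $\hat\Pi(W)$. Hence $\Delta$ is well defined. Invariance and equivariance are clear. The last statement holds because the outer cones of the vertices tile $V$.
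\end{proof}

In the Euclidean case one gets a triangular map by applying the normalized conical volume $\hat\Sigma(W^\perp)\to\R$ to the second factor and multiplying.

\begin{rem}\label{noangle}
Suppose that $V$ contains a totally isotropic plane $R$. Then every $O(V)$-invariant homomorphism $\nu$ out of $\hat\Sigma(V)$ has $\nu(V)=0$, so there is no substitute for conical volume on all cones. Indeed, every element of $SL(V/R^\perp)$ is induced by an isometry. Thus $\nu$ takes a single value $c$ on the preimages of all the cones in the plane $V/R^\perp$ that are spanned by a basis $a,b$ of determinant one. Cutting such a cone along $a+b$ gives $c=2c$, while $\nu(V)=4c$.
\end{rem}

\section{Admissible polytopes}

\subsection{Generic points}

A flat is \emph{nondegenerate} if the form is nondegenerate on the parallel vector space. Points are nondegenerate.

\begin{defin}
A finite set or tuple of points is \emph{admissible} if each of its nonempty subsets spans a nondegenerate flat. A convex polytope or cone is \emph{admissible} if each of its faces spans a nondegenerate flat. The subgroup $\cP_k^\ad(V)\subset\cP_k(V)$ is generated by the admissible simplices of dimension at most $k$, and $\cP^\ad(V)=\cP^\ad_{\dim V}(V)$.
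\end{defin}

\begin{lemma}\label{generic}
Let $X_1,\dots,X_r$ be admissible subsets of a nondegenerate flat $A$. For $z$ in a dense open subset of $A$, all the sets $X_j\cup\{z\}$ are admissible.
\end{lemma}
\begin{proof}
Let $B\subsetneq A$ be a nondegenerate flat. The span of $B$ and $z$ is nondegenerate provided that the component of $z$ orthogonal to $B$ has nonzero square. This square is a polynomial in $z\in A$. It is not identically zero, since the orthogonal complement of $B$ in $A$ is nonzero and nondegenerate. Only finitely many $B$ are relevant.
\end{proof}

\begin{cor}\label{triangulate}
An admissible convex polytope $P$ belongs to $\cP^\ad(V)$.
\end{cor}
\begin{proof}
Choose a point in the relative interior of each face, in order of increasing dimension. By Lemma \ref{generic} this can be done so that every simplex of the resulting derived subdivision is admissible.
\end{proof}

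\subsection{Tuples and flags}

Let $A$ be a flat of dimension $d$, and let $o_A$ be its orientation module, an infinite cyclic group. We attach two kinds of chain complexes to $A$.

Let $K(A)$ be the usual complex of tuples, with $K_l(A)$ free on $A^{l+1}$. Let $\bar K(A)$ be its quotient by the tuples that do not span $A$. It vanishes in degrees below $d$. By \cite[Theorem 2.10]{Du} there is an isomorphism
\begin{equation}\label{Dupont}
H_d\bar K(A)\otimes o_A\cong\hat\cP(A)
\end{equation}
that takes an ordered $d$-simplex, tensored with its own orientation, to its convex hull.

Let $C(A)$ be the complex of flags. The group $C_k(A)$ is free on the chains of flats $A_0\subsetneq\dots\subsetneq A_k=A$, and the differential is the alternating sum of the operations of omitting $A_j$ for $j<k$. This is the augmented chain complex of the poset of proper subflats of $A$, shifted up by one. It vanishes in degrees above $d$.

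If $A$ is nondegenerate, define $K^\ad(A)$ and $\bar K^\ad(A)$ by using only admissible tuples, and $C^\ad(A)$ by using only nondegenerate flats. If $A$ is degenerate, put $\bar K^\ad(A)=C^\ad(A)=0$.

\begin{lemma}\label{zigzag}
There are natural isomorphisms $H_*\bar K(A)\cong H_*C(A)$ and $H_*\bar K^\ad(A)\cong H_*C^\ad(A)$, compatible with the inclusions. All of these groups vanish outside degree $d$.
\end{lemma}
\begin{proof}
We treat the admissible case, with $A$ nondegenerate. Form the double complex
$$
D_{k,l}=\bigoplus_{A_0\subsetneq\dots\subsetneq A_k=A}K_l^\ad(A_0),
$$
the sum being over chains of nondegenerate flats. By Lemma \ref{generic}, any reduced cycle in $K^\ad(A_0)$ can be coned off. Therefore augmentation is a quasi-isomorphism from the total complex to $C^\ad(A)$.

On the other hand, $D_{\bullet,l}$ is a direct sum over the admissible tuples in $A^{l+1}$. If a tuple spans $B\ne A$, its summand is the shifted augmented complex of a poset with least element $B$, and so is acyclic. If the tuple spans $A$, its summand is $\Z$ in degree $k=0$. Therefore projection is a quasi-isomorphism from the total complex to $\bar K^\ad(A)$.

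The same argument applies with all tuples and all flats, and the first double complex is contained in the second. The vanishing follows because one complex lives in degrees $\ge d$ and the other in degrees $\le d$.
\end{proof}

\begin{prop}\label{graded}
The map $\cP_k^\ad(V)/\cP_{k-1}^\ad(V)\to\cP_k(V)/\cP_{k-1}(V)$ is isomorphic, equivariantly for $V\rtimes O(V)$, to the inclusion
$$
\bigoplus_{\dim A=k}H_kC^\ad(A)\otimes o_A\to\bigoplus_{\dim A=k}H_kC(A)\otimes o_A .
$$
\end{prop}
\begin{proof}
The displayed map is injective because $k$ is the top degree. Its target is $\cP_k(V)/\cP_{k-1}(V)$ by (\ref{gr}), (\ref{Dupont}) and Lemma \ref{zigzag}. It therefore suffices to show that the rule defining (\ref{Dupont}) gives a surjection
$$
\bigoplus_{\dim A=k} H_k\bar K^\ad(A)\otimes o_A\to\cP_k^\ad(V)/\cP_{k-1}^\ad(V).
$$
The only point to check is that boundaries go to zero.

Let $(a_0,\dots,a_{k+1})$ be an admissible tuple spanning $A$. It has an affine dependence $\lambda=(\lambda_j)$, unique up to scale. Put $Z_\pm=\{j:\pm\lambda_j>0\}$, and let $\sigma_j$ be the convex hull of the tuple with $a_j$ omitted. This is a $k$-simplex exactly when $\lambda_j\ne0$. By Cramer's rule the boundary of the tuple is sent, up to sign, to
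\begin{equation}\label{flip}
\sum_{j\in Z_+}(\sigma_j)-\sum_{j\in Z_-}(\sigma_j).
\end{equation}
The ways of writing a given point of the convex hull as a convex combination of the $a_j$ form a segment parallel to $\lambda$. Exactly one of these has a zero coefficient in $Z_+$. Hence the $\sigma_j$ with $j\in Z_+$ cover the convex hull and meet in common faces. The same holds for $Z_-$. By inclusion-exclusion, (\ref{flip}) is an integer combination of proper faces of the $\sigma_j$, and these are admissible.
\end{proof}

\section{Degenerate faces}

In this section $O(V)^0\subset G\subset O(V)$ and $\Gamma=V\rtimes G$. Group homology with coefficients in a complex means hyperhomology. We use the standard fact that if $\delta$ is central in a group $H$, and $\delta-1$ is invertible on an $H$-module $M$, then $H_*(H;M)=0$. (The map $\delta-1$ induces both zero and an isomorphism.)

\subsection{A vanishing result}

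\begin{prop}\label{vanish}
Let $A=A_0\subsetneq A_1\subsetneq\dots\subsetneq A_r$ be flats, $r\ge0$, with $A$ degenerate and the others nondegenerate. Let $H\subset\Gamma$ be the stabilizer of this chain. Then
$$
H_*(H;C(A)\otimes o_{A_r})=0.
$$
\end{prop}
\begin{proof}
The plan is to construct a dilatation in $H$ and use it to replace $C(A)$ by an acyclic complex.

Put the origin in $A$, so that the $A_j$ are vector spaces. Let $R=A\cap A^\perp\neq0$, and choose a complement $A'$ of $R$ in $A$; it is nondegenerate. Let $V_1$ be $A_1$ if $r>0$ and $V$ if $r=0$. The nondegenerate space $V_1\cap A'^\perp$ contains $R$, so it contains a totally isotropic subspace $R^*$ dual to $R$. Then
$$
V=R\oplus Y\oplus R^*,\qquad Y=(R\oplus R^*)^\perp\supset A'.
$$
For $t>0$ let $\delta_t\in O(V)^0$ act on the three summands by $t$, $1$, $t^{-1}$. It preserves $A=R\oplus A'$, and it preserves every vector subspace containing $R\oplus R^*$. Thus $\delta_t\in H$. Put $\delta=\delta_2$.

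Every element of $H$ preserves the flat $R^\perp$, and its linear part preserves $R$. Affine isometries with these two properties act linearly on $R$ and affinely on $R^\perp/R$. Let $N$ consist of those for which both actions are trivial. They also act trivially on $V/R^\perp$, which is dual to $R$. So $N$ is unipotent, it is the exponential of its Lie algebra $\mathfrak n$, and it lies in $\Gamma$. We have $\mathfrak n=\mathfrak n_1\oplus\mathfrak n_2$, with $\delta_t$ acting on $\mathfrak n_j$ by $t^j$. Here $\mathfrak n_1$ consists of the translations by $R$ and the skew maps with components $R^*\to Y\to R$, and $\mathfrak n_2$ consists of the skew maps $R^*\to R$. Put
$$
U=H\cap N,\qquad \bar H=H/U\subset GL(R)\times\mathrm{Aff}(R^\perp/R).
$$
The image of $\delta$ in $\bar H$ is central. Both $U$ and $\delta$ act trivially on $o_{A_r}$.

Identify $A/R$ with $A'$. Let $\Lambda$ be the poset of pairs $(R',B')$, where $R'$ is a vector subspace of $R$ (possibly zero) and $B'$ is a flat in $A'$. Let $\bar C$ be the complex of chains in $\Lambda$ ending at $(R,A')$, defined just as $C(A)$ was. Since $R\neq0$, the inequalities
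$$
(R',B')\ge(0,B')\le(0,A')
$$
contract the poset $\Lambda-\{(R,A')\}$. Therefore $\bar C$ is acyclic.

To a flat $B\subset A$, with parallel vector space $W_B$, assign the pair consisting of $W_B\cap R$ and the image of $B$ in $A/R$. This preserves inclusions and total dimension, so it gives a chain map
$$
\pi:C(A)\to\bar C.
$$
The map is $H$-equivariant, and $U$ acts trivially on $\bar C$. Each chain $(R_j,B_j')_j$ in $\Lambda$ is the image of the \emph{split} chain $(R_j+B_j')_j$, which is fixed by all $\delta_t$.

We claim that $U$ is transitive on the chains $(B_j)_j$ with a given image $(R_j,B'_j)_j$. By extending from $B_0'$ to $B_1'$ and so on, choose an affine map $f:A'\to R$ whose graph over $B_j'$ lies in $B_j$ for every $j$. The automorphism $\rho+a\mapsto \rho+f(a)+a$ of $R\oplus A'$ takes the split chain to $(B_j)_j$, and we must extend it to an element of $U$. The constant term of $f$ is accounted for by a translation. Write the linear part of $f$ as $\sum_s\langle a_s,-\rangle\rho_s$, with $a_s\in A'$ and $\rho_s\in R$, and put
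$$
X(v)=\sum_s\big(\langle a_s,v\rangle\rho_s-\langle\rho_s,v\rangle a_s\big).
$$
Then $X\in\mathfrak n_1$ and $X(V)\subset A$, so $\exp X$ lies in $N$ and preserves every $A_j$. On $A$ it acts as required. This proves the claim.

By Shapiro's lemma we now have
$$
H_l(U;C_k(A))=\bigoplus_c H_l(U_c;\Z),
$$
where $c$ runs through the split chains of degree $k$ and $U_c$ is the stabilizer. For $l=0$ this is identified with $\bar C_k$ by $\pi$. Since $\delta$ fixes $c$, it acts on each summand through its conjugation action on $U_c$.

The group $U_c$ is the stabilizer in $N$ of finitely many $\delta_t$-invariant flats, so it is the exponential of a graded Lie subalgebra $\mathfrak u_1\oplus\mathfrak u_2\subset\mathfrak n$. It is thus a central extension of the vector space $\mathfrak u_1$ by the vector space $\mathfrak u_2$. In the Hochschild--Serre spectral sequence of this extension, the term $E^2_{a,b}$ for $a+b>0$ is the rational vector space $\bigwedge^a_\Q\mathfrak u_1\otimes\bigwedge^b_\Q\mathfrak u_2$, and $\delta$ acts on it by $2^{a+2b}$. Therefore $\delta-1$ is invertible on $H_l(U;C_k(A))$ for $l>0$. As $\delta$ is central in $\bar H$, we conclude that
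$$
H_*(\bar H;H_l(U;C_k(A))\otimes o_{A_r})=0\qquad\text{for } l>0.
$$
The spectral sequence for $U\subset H$ now shows that $\pi$ induces an isomorphism
$$
H_*(H;C_k(A)\otimes o_{A_r})\cong H_*(\bar H;\bar C_k\otimes o_{A_r})
$$
for each $k$. Hence $H_*(H;C(A)\otimes o_{A_r})\cong H_*(\bar H;\bar C\otimes o_{A_r})$, and this is zero because $\bar C$ is acyclic.
\end{proof}

Taking $r=0$ and using (\ref{Dupont}) and Lemma \ref{zigzag}, we obtain:

\begin{cor}\label{nullzero}
If $W\subset V$ is degenerate and $G_W\subset G$ is its stabilizer, then $\hat\Pi(W)_{G_W}=0$.
\end{cor}

\subsection{The comparison theorem}

\begin{thm}\label{compare}
For every $k$, inclusion induces an isomorphism
$$
H_*(\Gamma;\cP_k^\ad(V))\cong H_*(\Gamma;\cP_k(V)).
$$
In particular $E_{\le k}(V,G)$ is generated by admissible simplices of dimension at most $k$, and every $\Gamma$-invariant homomorphism out of $\cP^\ad(V)$ extends uniquely to a $\Gamma$-invariant valuation.
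\end{thm}
\begin{proof}
By induction on $k$ and the five lemma, it is enough to treat the quotients in Proposition \ref{graded}. By Shapiro's lemma and Lemma \ref{zigzag}, it is then enough to show that
$$
H_*\big(\Gamma_A;(C(A)/C^\ad(A))\otimes o_A\big)=0
$$
for each flat $A$, where $\Gamma_A$ is the stabilizer. If $A$ is degenerate, this is Proposition \ref{vanish} with $r=0$.

Suppose that $A$ is nondegenerate. The quotient complex has a basis consisting of the chains with at least one degenerate member. Such a chain ends with
\begin{equation}\label{tail}
B\subsetneq A_1\subsetneq\dots\subsetneq A_r=A,
\end{equation}
where $B$ is its largest degenerate member. Order the pairs $(\dim B,r)$ lexicographically. Omitting a member below $B$ does not change (\ref{tail}). Omitting a member above $B$ lowers $r$. Omitting $B$ either lowers the first entry of the pair or gives zero in the quotient. We therefore have a finite filtration by $\Gamma_A$-invariant subcomplexes. The associated graded complex is the direct sum, over all chains (\ref{tail}), of $C(B)$ shifted up by $r$. Its homology with respect to $\Gamma_A$, twisted by $o_A$, vanishes by Shapiro's lemma and Proposition \ref{vanish}.
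\end{proof}

\section{Conical volume in mixed signature}

Let $N$ be a vector space with a nondegenerate symmetric form $\beta$. Let $\hat\Sigma^\ad(N)\subset\hat\Sigma(N)$ be generated by the full-dimensional admissible convex cones. One of these is $N$ itself.

\begin{prop}\label{Fresnel}
There are homomorphisms $\cU:\hat\Sigma^\ad(N)\to\C$, invariant under linear isometries, such that $\cU(N)=1$ and $\cU(C\times C')=\cU(C)\cU(C')$ for orthogonal products. If $N$ is positive definite, then $\cU$ is the usual normalized conical volume.
\end{prop}
\begin{proof}
Let $\mathfrak H$ be the convex set of complex symmetric bilinear forms on $N$ with positive definite real part. The form $i\beta$ lies on its boundary. For $q\in\mathfrak H$ define a homomorphism $\cU_q:\hat\Sigma(N)\to\C$ by
$$
\cU_q(C)=\int_C e^{-q(v,v)/2}\,dv\Big/\int_N e^{-q(v,v)/2}\,dv .
$$
We show that if $C$ is admissible, then $\cU_q(C)$ has a limit as $q$ tends to $i\beta$ within $\mathfrak H$.

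Fix a Lebesgue measure on the span of each face $F$ of $C$. For a polynomial $f$ put $I_F(f)=\int_F f\,e^{-q(v,v)/2}dv$, a function of $q$. Choose a ball $\mathfrak B$ around $i\beta$ so small that for $q\in\mathfrak B$ the restrictions of $q$ to all of these spans are invertible, with bounded inverses. This is where admissibility is used. Each linear form $\ell$ on the span of $F$ is then $q(w,-)$, for a complex vector $w$ in that span which stays bounded on $\mathfrak B$. The divergence theorem gives
$$
I_F(\ell f)=I_F(\partial_wf)-\sum_{F'}n_{F'}(w)\,I_{F'}(f),
$$
where $F'$ runs through the facets of $F$ and $n_{F'}$ is a suitably scaled outward conormal, independent of $q$. Apply this first with $f=1$ and then with $f$ linear. It shows that for a homogeneous quadratic polynomial $f$, the integral $I_F(f)$ is a linear combination of the integrals $I_{F''}(1)$ over faces of $C$, with coefficients bounded on $\mathfrak B$.

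The derivatives of $I_F(1)$ with respect to $q$ are integrals of this kind. So the vector $I=(I_F(1))_F$ satisfies $\|dI\|\le \kappa\|I\|$ on the bounded convex set $\mathfrak H\cap\mathfrak B$, for some constant $\kappa$. By Gr\"onwall's inequality $I$ is bounded there. It is therefore Lipschitz, and it has a limit at $i\beta$. This applies also to the denominator of $\cU_q$. The limit of the denominator is nonzero, since its square is $(2\pi)^{\dim N}/\det q$.

Put $\cU=\lim\cU_q$. This is a homomorphism with $\cU(N)=1$. For an isometry $g$ we have $\cU_q(gC)=\cU_{g^*q}(C)$, and $g^*q$ tends to $i\beta$ when $q$ does; this proves invariance. For multiplicativity, take the limit through direct sums of forms. For the last statement, take it through complex multiples of $\beta$ and use polar coordinates.
\end{proof}

\begin{example}
Let $C\subset\R^{1,1}$ be spanned by $(1,0)$ and $(\cosh\eta,\sinh\eta)$, with $\eta>0$. Then $\cU(C)=\eta/2\pi i$. So $\cU$ need not be real, and it can diverge as a face becomes lightlike.
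\end{example}

\section{Splitting the dimension filtration}

\subsection{The groups}

Suppose that $P$ is an admissible convex polytope. Then each $W_F^\perp$ is nondegenerate. Each $N(F,P)$ is an admissible cone, since its faces span the spaces $W_{F'}^\perp$. Thus $\Delta$ restricts to a map
\begin{equation}\label{Deltaad}
\cP^\ad(V)\to\bigoplus_{W\ \text{nondegenerate}}\hat\Pi(W)\otimes\hat\Sigma^\ad(W^\perp).
\end{equation}
(The target is a subgroup of the target of $\Delta$, because $\hat\Pi(W)$ is torsion-free.) For $W\ne0$ the group $\Z[i]\otimes\hat\Pi(W)$ is a complex vector space. Applying $\cU$ to the second factor and multiplying, we get a translation-invariant, $O(V)$-equivariant map
$$
\alpha:\cP^\ad(V)\to\Z[i]\otimes\bigoplus_W\hat\Pi(W),
$$
whose component at $W=0$ is $\chi$. By Corollary \ref{triangulate}, every admissible convex polytope is in its domain, and
\begin{equation}\label{alpha}
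\alpha(P)=\sum_F\cU(N(F,P))\,\{F\}.
\end{equation}

\begin{thm}\label{groups}
Let $V$ be nondegenerate, of any signature, and let $O(V)^0\subset G\subset O(V)$. Then the maps \textup{(\ref{tower})} are split injective, and
$$
E_{\le k}(V,G)\cong\bigoplus_W\hat\Pi(W)_{G_W},
$$
where $W$ runs through representatives of the $G$-orbits of nondegenerate subspaces of dimension at most $k$.
\end{thm}
\begin{proof}
By Theorem \ref{compare}, $\alpha$ induces a map $E(V,G)\to\Z[i]\otimes\bigoplus_jQ_j$. The term $F=P$ in (\ref{alpha}) is $\{P\}$, and the other terms have lower dimension. Since $E_{\le k}(V,G)$ is generated by admissible simplices of dimension at most $k$, the real part of this map is triangular. Now use Lemma \ref{triangular} and Corollary \ref{nullzero}.
\end{proof}

\subsection{The bigraded ring $E$}

The real part of $\alpha$ has no reason to be multiplicative, so one more step is needed for the ring. Let $p_+\in E_{1,0}$ and $p_-\in E_{0,1}$ be the classes of a point. Give $x$ and $y$ the bidegrees $(1,0)$ and $(0,1)$.

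\begin{thm}\label{ring}
There is an isomorphism of bigraded rings $E\cong\hat E[x,y]$ that takes $p_+$ to $x$ and $p_-$ to $y$, and that becomes the quotient map $E\to\hat E$ on setting $x=y=0$.
\end{thm}
\begin{proof}
Take $V=\R^{m,n}$ and $G=O_{m,n}$. By Witt's theorem there is one orbit of nondegenerate subspaces for each signature $(a,b)$ with $a\le m$ and $b\le n$, and the stabilizer induces the whole orthogonal group of the subspace. Thus
$$
\bigoplus_jQ_j=\bigoplus_{a\le m,\ b\le n}\hat E_{a,b}\,x^{m-a}y^{n-b},
$$
which is the part of $\hat E[x,y]$ of bidegree $(m,n)$. Put $B=\Z[i]\otimes\hat E[x,y]$, and extend $\alpha$ linearly over $\Z[i]$ to a map
$$
\alpha:\Z[i]\otimes E\to B .
$$
It is triangular in each bidegree, so it is bijective.

It is also a ring map. By Theorem \ref{compare} it suffices to check this on a product $P\times P'$ of admissible simplices. This product is admissible. Its faces are the products $F\times F'$, with outer cones $N(F,P)\times N(F',P')$. So $\alpha(P\times P')=\alpha(P)\alpha(P')$ by (\ref{alpha}), Proposition \ref{Fresnel} and the $\R$-bilinearity of the product. (The calculation takes place in the $\C$-algebra obtained from $B$ by enlarging $\Z[i]\otimes\hat E_{0,0}$ to $\C$.)

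We now correct $\alpha$ so that it commutes with complex conjugation $c$. Put
$$
\bar\alpha=c\alpha c,\qquad\theta=\bar\alpha\alpha^{-1}.
$$
Then $\theta$ is a bigraded automorphism of $B$, and $c\theta c=\theta^{-1}$. Both $\alpha$ and $\bar\alpha$ are triangular, so $\theta-1$ lowers the dimension filtration and is nilpotent in each bidegree. Both have $\chi$ as their zero-dimensional component, so $\theta-1$ takes values in the ideal $J$ generated by the $\hat E_{a,b}$ with $a+b>0$. The ring $B$ is torsion-free, and $J$ is a rational vector space.

On $B\otimes\Q$ the map $\log\theta$ is a locally nilpotent derivation, so $\theta^{\pm1/2}=\exp(\pm\frac12\log\theta)$ are ring automorphisms. In each bidegree, $\theta^{\pm1/2}-1$ is a rational polynomial in $\theta-1$ with no constant term. It therefore takes $B$ into $J$, and $\theta^{1/2}$ restricts to an automorphism of $B$. Finally,
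$$
c\,(\theta^{1/2}\alpha)\,c=\theta^{-1/2}\bar\alpha=\theta^{1/2}\alpha .
$$
Hence $\theta^{1/2}\alpha$ restricts to a ring isomorphism between the fixed rings $E$ and $\hat E[x,y]$ of $c$. It is triangular, which gives the statement about $x=y=0$. Both $\alpha$ and $\bar\alpha$ take $p_+$ to $x$ and $p_-$ to $y$, so $\theta^{1/2}\alpha$ does too.
\end{proof}

In bidegree $(m,0)$ the map $\alpha$ is real and $\theta=1$, so there the isomorphism is the one constructed in \cite{Go}.

\subsection{Intrinsic volumes and Dehn invariants}

A nondegenerate flat has a volume determined by the form. Composing the real part of $\alpha$ with volume on the summand $\hat E_{a,b}$ gives the following.

\begin{cor}
For $a\le m$ and $b\le n$ there is an isometry-invariant real valuation $\mu_{a,b}$ on all polytopes in $\R^{m,n}$, homogeneous of degree $k=a+b$. On a $k$-dimensional convex polytope it is the volume if the span has signature $(a,b)$, and otherwise it is zero.
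\end{cor}
\begin{proof}
The values on $k$-dimensional polytopes come from triangularity and Corollary \ref{nullzero}. For $\lambda>0$ the invariant valuations $P\mapsto\mu_{a,b}(\lambda P)$ and $P\mapsto\lambda^k\mu_{a,b}(P)$ agree on admissible simplices by (\ref{alpha}). They are therefore equal by Theorem \ref{compare}.
\end{proof}

\begin{rem}
For an indefinite form there is no nonzero \emph{continuous} isometry-invariant valuation on convex bodies that is homogeneous of degree $k$ with $1\le k\le\dim V-2$. This is due to Alesker and Faifman \cite{AF} in the Lorentzian case and to Bernig and Faifman \cite{BF} in general.
\end{rem}

One can also keep the outer cones instead of measuring them. Let $\hat L^\ad_{a,b}$ be the coinvariants of $\hat\Sigma^\ad(\R^{a,b})$ under $O_{a,b}$. Taking coinvariants in (\ref{Deltaad}) and applying Theorem \ref{compare} gives Dehn invariants for arbitrary polytopes:

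\begin{cor}
There is a unique homomorphism
$$
E_{m,n}\to\bigoplus_{a\le m,\ b\le n}\hat E_{a,b}\otimes\hat L^\ad_{m-a,n-b}
$$
that takes every admissible convex polytope $P$ to $\sum_F\{F\}\otimes N(F,P)$.
\end{cor}

\section{Other groups of motions}

By an \emph{equivariant splitting} of $\Pi(V)=E(V,1)$ we mean an $O(V)$-equivariant triangular map $\Pi(V)\to\bigoplus_W\hat\Pi(W)$. Such a map induces a triangular map on $E(V,G)$ for every subgroup $G\subset O(V)$. We now determine when one exists.

\subsection{The Lorentzian case}

\begin{prop}\label{Lorentz}
If $V$ has signature $(m,n)$ with $\min(m,n)\le1$, then $\Pi(V)$ has an equivariant splitting.
\end{prop}
\begin{proof}
We may assume $n\le1$. For every subspace $N\subset V$ we define a homomorphism $\nu_N:\hat\Sigma(N)\to\R$ with $\nu_N(N)=1$, naturally with respect to isometries. Then
$$
P\mapsto\sum_F\nu_{W_F^\perp}(N(F,P))\,\{F\}
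$$
is an equivariant splitting by Lemma \ref{Delta}. There are three cases.

If $N$ is positive definite, use conical volume.

If $N$ is degenerate, then its radical is a line $\ell$ and $N/\ell$ is Euclidean. The germ of a cone along either of the two open rays of $\ell$ determines a cone in $N/\ell$ (possibly empty). Let $\nu_N$ be the average of the two conical volumes.

Otherwise $N$ has signature $(\dim N-1,1)$. The set $T$ of vectors in $N$ with negative square is the disjoint union of two open convex sets. For a cone $C$ and $v\in T$, let $\Theta_C(v)$ be the conical volume of the germ of $C$ at $v$ in the Euclidean flat $v+(v^\perp\cap N)$. This is additive in $C$, and it vanishes when $C$ has positive codimension. If $C$ is convex and $v$ is in the relative interior of a face $F$, then the germ is the orthogonal product of a vector space and the normal cone of $F$ in $C$. So $\Theta_C$ is constant on the part of $T$ in the relative interior of $F$. It can therefore be integrated against the compactly supported Euler characteristic $\chi_c$, which is additive on semialgebraic sets. Since $\chi_c(T)=2(-1)^{\dim N}\neq0$, we may put
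$$
\nu_N(C)=\frac{1}{\chi_c(T)}\int_T\Theta_C\,d\chi_c .
$$
\end{proof}

\subsection{A parallelogram law}

Let $V=\R^2\times\R^2$, with $G=SL_2(\R)$ acting diagonally. Let $\square(s,t)$ be the image of the half-open unit square under the map $z\mapsto(sz,tz)$. The next result transfers the argument of Remark \ref{noangle} from cones to polytopes.

\begin{prop}\label{law}
In $E(V,G)$ we have
\begin{equation}\label{par}
[\square(1,1)]+[\square(1,-1)]=2[\square(1,0)]+2[\square(0,1)].
\end{equation}
\end{prop}

The proof uses McMullen's description of $\Pi(V)$ by weighted fans, which we recall first. Here outer cones are taken in $V^*$, and areas are measured with the standard Euclidean inner product. Put
$$
M=\bigoplus_{N\subset V^*,\ \dim N=2}\R\otimes\hat\Sigma(N).
$$
For independent $\xi,\eta\in V^*$, let $[\xi,\eta]\in M$ be the cone that they span, with weight $|\xi\wedge\eta|$. These elements span $M$ over $\R$, and
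$$
[\xi,\eta]=[\xi,\xi+\eta]+[\xi+\eta,\eta],\qquad[\lambda\xi,\lambda^{-1}\eta]=[\xi,\eta]\quad(\lambda>0).
$$
The group $SL(V)$ acts on $M$ by $g[\xi,\eta]=[g\xi,g\eta]$. Define a linear map $\partial$ from $M$ to a sum of copies of $\bigwedge^2V^*$, one for each ray in $V^*$, by
$$
\partial[\xi,\eta]=r_\xi\otimes(\xi\wedge\eta)+r_\eta\otimes(\eta\wedge\xi),
$$
where $r_\xi$ is the ray through $\xi$. Its kernel $Z$ consists of the weighted fans that satisfy the Minkowski relations. Let
$$
\sigma:\Pi(V)\to M,\qquad\sigma(P)=\sum_{\dim F=2}\mathrm{area}(F)\otimes N(F,P).
$$
This is $SL(V)$-equivariant, since an element of $SL(V)$ scales area by the same factor on a plane and on its annihilator.

The theorem we need is that $\sigma$ restricts to an isomorphism $\Xi_2\to Z$. Here $\Xi_2\subset\Pi(V)$ is the summand on which dilatation by each positive integer $k$ acts as $k^2$. Injectivity is proved in \cite{McM1}. Surjectivity is the identification in \cite{McM2} of the algebra of a simple polytope with its space of weights, since any finite set of cones is refined by the normal fan of a simple polytope. See also \cite{FS}.

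\begin{proof}[Proof of Proposition \ref{law}]
Identify $V^*$ with $\R^2\times\R^2$, so that $G$ again acts as the diagonal $SL_2(\R)$. For $a\in\R^2$ and $v=(v^1,v^2)$ write $av=(v^1a,v^2a)\in V^*$. Put
$$
v_1=(1,0),\quad v_2=(0,1),\quad v_3=(1,1),\quad v_4=(1,-1),
$$
and $(c_1,c_2,c_3,c_4)=(-2,-2,1,1)$. Then
\begin{equation}\label{quad}
\sum_jc_j\,v_j^k\,v_j=0\qquad(k=1,2).
\end{equation}
A half-open parallelogram lies in $\Xi_2$, and $\sigma(\square(s,t))$ is the annihilator of its plane, with weight $s^2+t^2$. So $\sigma$ takes the difference of the two sides of (\ref{par}) to
$$
\zeta=\sum_jc_j\,|v_j|^2\otimes\R^2v_j .
$$
It suffices to show that $\zeta$ vanishes in the coinvariants $Z_G$.

In what follows, $(a,b)$ is a basis of $\R^2$ with determinant one; $G$ is transitive on these. Define
$$
S(a,b)=\sum_jc_j[av_j,bv_j],\qquad Y(a,b)=\sum_j\sum_{k=1,2}c_j\,v_j^k\,[av_j,bv_k].
$$
The element $\gamma(a)=\sum_jc_j\,r_{av_j}\otimes(av_j\wedge bv_j)$ does not depend on $b$. Since $(b,-a)$ also has determinant one, $\partial S(a,b)=\gamma(a)-\gamma(b)$. We also have $\partial Y(a,b)=\gamma(a)$, because the terms at the rays $r_{bv_k}$ cancel by (\ref{quad}).

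It follows that $Y(a,b+ta)-Y(a,b)$ lies in $Z$. Its class $\rho(t)\in Z_G$ is independent of $(a,b)$, and hence additive in $t$. Computing with the basis $(2a,b/2)$, and using $Y(2a,b/2)=Y(a,b)$, gives $\rho(t)=\rho(4t)$. Thus $\rho(3t)=0$ for all $t$, and $\rho=0$.

Now put
$$
X(a,b)=S(a,b)-Y(a,b)+Y(b,-a).
$$
This lies in $Z$, and its class $u\in Z_G$ is independent of $(a,b)$. Since $S(a,b)=S(a,a+b)+S(a+b,b)$, we have
\begin{align*}
X(a,a+b)+X(a+b,b)-X(a,b)={}&\big(Y(a,b)-Y(a,a+b)\big)\\
&+\big(Y(a+b,-a)-Y(a+b,b)\big)\\
&+\big(Y(b,-a-b)-Y(b,-a)\big).
\end{align*}
Each of the three differences represents $\rho(-1)=0$. So $2u-u=0$. On the other hand, in the sum
$$
X(a,b)+X(b,-a)+X(-a,-b)+X(-b,a)
$$
the $Y$ terms cancel and the $S$ terms add up to $\zeta$. The class of $\zeta$ is therefore $4u=0$.
\end{proof}

\subsection{Consequences}

\begin{thm}\label{sharp}
For $V$ of signature $(m,n)$ the following are equivalent:
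\begin{enumerate}
\item $\min(m,n)\le1$.
\item $\Pi(V)$ has an equivariant splitting.
\item The maps \textup{(\ref{tower})} are injective for every subgroup $G\subset O(V)$.
\end{enumerate}
\end{thm}
\begin{proof}
Proposition \ref{Lorentz} shows that (1) implies (2), and Lemma \ref{triangular} shows that (2) implies (3).

Suppose that $\min(m,n)\ge2$. The quadratic form $\det(z_1,z_2)$ on $\R^2\times\R^2$ has signature $(2,2)$ and is preserved by the diagonal $G=SL_2(\R)$. Regard this space as an orthogonal summand of $V$, with $G$ acting trivially on the complement. Then (\ref{par}) holds in $E(V,G)$. It does not hold in $E_{\le2}(V,G)$. Indeed, the area of the part parallel to the plane $\{(z,z)\}$ is an invariant homomorphism on $\cP_2(V)$, and it is positive on the left side of (\ref{par}) and zero on the right. So (3) fails.
\end{proof}

\begin{thm}\label{symp}
Let $(V,\omega)$ be a symplectic vector space of dimension at least four. The unsigned symplectic area, a homomorphism $E_{\le2}(V,Sp(V))\to\R$, does not factor through $E(V,Sp(V))$. In particular $E_{\le2}(V,Sp(V))\to E(V,Sp(V))$ is not injective.
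\end{thm}
\begin{proof}
The space $V$ has a symplectic summand $\R^2\times\R^2$ with the form
$$
\omega((z_1,z_2),(z_1',z_2'))=\det(z_1,z_2')+\det(z_2,z_1').
$$
This form is preserved by the diagonal $SL_2(\R)$, so (\ref{par}) holds in $E(V,Sp(V))$. The symplectic area of $\square(s,t)$ is $2|st|$. The left side of (\ref{par}) therefore has area $4$, and the right side has area $0$.
\end{proof}

\end{document}
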